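\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\kbar}{{\bar k}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\title{Curves of general moduli with local points\\ and no Galois section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

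\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over a field $K$. Every rational point of $X$ splits the fundamental exact sequence
\begin{equation}\label{eq:fund}\tag{$*$}
1\longrightarrow \pi_1(X\otimes_K K^{\mathrm{sep}})\longrightarrow \pi_1(X)\longrightarrow \Gal(K^{\mathrm{sep}}/K)\longrightarrow 1 .
\end{equation}
Over a number field, Grothendieck's section conjecture predicts that every splitting comes from a point. The first curves shown to have points everywhere locally and no splitting were that of Harari, Szamuely and Flynn \cite{HS} and Schinzel's quartic, treated by Wittenberg \cite{Wit}. The recent proof of the $p$-adic section conjecture \cite{OAI} yields many more, since it applies to every curve with a Brauer--Manin obstruction. The conjecture is also known over $\Q$ for the curves $X_0(N)$ and $X_1(N)$ \cite{OAI} and for the Fermat curves \cite{Zhou}.

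The named curves are all special in moduli. At the other extreme, \eqref{eq:fund} does not split for the generic curve of large genus \cite{Hain11,LLSS}, but the specialisations to number fields obtained in \cite{LLSS} are obstructed locally. This note treats locally soluble curves of general moduli over global fields. In positive characteristic we prove that almost all of them, in the following sense, have no section.

Fix integers $g\geq 4$ and $m\geq 3$, and a positive divisor $r$ of $2g-2$. Let $\mathbf M$ be the $\Z[1/mr]$-scheme of smooth curves of genus $g$ with a level $m$ structure and an $r$-th root of the canonical class. It is finite \'etale over the moduli stack $\cM_g$. Let $k$ be a finite field of characteristic $p\nmid mr$, let $M$ be a geometrically connected component of $\mathbf M\otimes k$, and fix a projective embedding $M^*\subset\PP^N_k$ of its Satake compactification.

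\begin{theorem}\label{th:ff}
Let $d\geq 7$, and let $\F_q$ range over the finite extensions of $k$. Among the $(3g-4)$-tuples of forms of degree $d$ on $\PP^N_{\F_q}$, the proportion with the following properties tends to $1$ as $q\to\infty$.
\begin{enumerate}
\item The tuple cuts out on $M^*$ a smooth, geometrically connected curve $C$ contained in $M$.
\item The corresponding curve $X$ of genus $g$ over $K=\F_q(C)$ has good reduction and a rational point over every completion of $K$.
\item The sequence \eqref{eq:fund} does not split for $X$.
\end{enumerate}
\end{theorem}

Over number fields we obtain a density statement.

\begin{theorem}\label{th:nf}
For every $g\geq4$ there is an integer $D$ with the following property. Consider the curves $X$ of genus $g$, over number fields of degree at most $D$, which have good reduction everywhere, a point over every completion and a divisor of degree $1$, and for which \eqref{eq:fund} does not split. Their moduli points are Zariski dense in $\cM_g\otimes\Q$.
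\end{theorem}

When $r=2g-2$, the curves of Theorem \ref{th:ff} have a divisor class of degree $1$ as well. For such curves the abelianised form of \eqref{eq:fund} splits, so the obstructions used in \cite{HS} and \cite{Wit} vanish. The two theorems fall short of the section conjecture itself, which remains open over global fields. They concern curves without rational points, and the first is asymptotic in $q$.

The $p$-adic section conjecture says nothing in characteristic $p$, and the proof of Theorem \ref{th:ff} makes no use of local points. It rests on a two-step nilpotent obstruction, of the kind introduced by Ellenberg \cite{Ell} and used for the generic curve by Hain \cite{Hain11}. For almost all $C$, the abelianised pro-$\ell$ sequence has only one section. We show that, for a set of primes $\ell$ of density one, this section fails to lift with probability at least $1/(3\ell)$, and that these events are independent. The theorem then follows from the divergence of $\sum 1/\ell$.

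The obstruction is set up in \S\ref{sec:crit}, and Theorem \ref{th:ff} is proved in \S\ref{sec:ff}. Theorem \ref{th:nf} is proved in \S\ref{sec:nf} by a separate argument, which uses \cite{OAI} and cubic reciprocity.

\bigskip
\noindent\textbf{Notation.} Cohomology of schemes is \'etale cohomology, and $\Frob$ is the geometric Frobenius. We write $M_g$ for the coarse moduli scheme of $\cM_g$. Over a field, the \emph{Satake compactification} of a normal variety finite and surjective over $M_g$ is the normalisation, in its function field, of the closure of the Torelli locus in the minimal compactification of $A_g$ \cite[Ch.~V]{FC}. It is projective, and for $g\geq3$ its boundary has codimension at least $2$.

\section{A criterion for the absence of sections over a function field}\label{sec:crit}

Let $\cX\to B$ be a smooth proper family of curves of genus $g\geq2$ over a connected noetherian scheme, with Jacobian $\cJ$. Let $\ell$ be a prime invertible on $B$. Write $\Delta$ for the maximal pro-$\ell$ quotient of the fundamental group of a geometric fibre, and $\Delta\supset\Delta^2\supset\Delta^3\supset\cdots$ for its lower central series. A quotient $E$ of $\pi_1(\cX)$ fits in an exact sequence
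\begin{equation}\label{eq:E}
1\longrightarrow\Delta\longrightarrow E\longrightarrow\pi_1(B)\longrightarrow1,
\end{equation}
whose formation commutes with base change \cite[Prop.~2.7]{Stix05}. The groups
\[
T_\ell=\Delta/\Delta^2,\qquad W_\ell=\Delta^2/\Delta^3=\Bigl(\textstyle\bigwedge^2T_\ell\Bigr)/\Z_\ell(1)
\]
are lisse sheaves on $B$, and $T_\ell$ is the Tate module of $\cJ$.

Assume that $\ell\nmid 2g-2$. Pull back the isogenies $\ell^i\colon\cJ\to\cJ$ along the morphism $\cX\to\cJ$, $x\mapsto(2g-2)x-\omega$. This gives a $T_\ell$-torsor on $\cX$, hence a continuous cocycle
\[
\kappa\colon E\longrightarrow T_\ell
\]
whose restriction to $\Delta$ is $2g-2$ times the projection. This restriction is surjective with kernel $\Delta^2$, so the closed subgroup $E_0=\kappa^{-1}(0)$ is an extension of $\pi_1(B)$ by $\Delta^2$. Pushing it out along $\Delta^2\to W_\ell/\ell$, we obtain a class
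\[
o_\ell\in H^2(\pi_1(B),W_\ell/\ell)\subset H^2(B,W_\ell/\ell).
\]
For $\delta\in\Delta$ and $e\in E$ we have
\begin{equation}\label{eq:conj}
\kappa(\delta e\delta^{-1})=\kappa(e)+(1-e)\kappa(\delta).
\end{equation}
Changing $\kappa$ by a coboundary therefore only conjugates $E_0$ by an element of $\Delta$. Hence $o_\ell$ is well defined and compatible with base change.

Now let $B=C$ be a smooth, projective, geometrically connected curve over a finite field. Let $K$ be its function field and $X$ the generic fibre of $\cX$. We shall use two conditions.
\begin{itemize}
\item[] $(\mathrm R_\ell)$\quad The group $H^1(C,T_\ell)$ is zero.
\item[] $(\mathrm N_\ell)$\quad The class $o_\ell\in H^2(C,W_\ell/\ell)$ is not zero.
\end{itemize}

\begin{theorem}\label{th:crit}
If $(\mathrm R_\ell)$ and $(\mathrm N_\ell)$ hold for some prime $\ell\nmid 2g-2$ invertible in $K$, then \eqref{eq:fund} does not split.
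\end{theorem}

\begin{proof}
A section of \eqref{eq:fund} induces a homomorphism $s\colon\Gal(K^{\mathrm{sep}}/K)\to E$ over $\pi_1(C)$. We first recall the usual weight argument for its unramifiedness (cf.\ \cite[Ch.~8]{Stix13}).

\begin{lemma}\label{lem:unr}
The homomorphism $s$ factors through $\pi_1(C)$.
\end{lemma}

\begin{proof}
Let $I\subset G$ be inertia and decomposition groups at a closed point $x\in C$, whose residue field has $q_x$ elements. Restrict \eqref{eq:E} to $x$. Then $s$ maps $G$ to the geometrically pro-$\ell$ fundamental group of $\cX_x$, and it maps $I$ into $\Delta$. The pro-$\ell$ group $s(I)$ is generated by one element $u$, and an arithmetic Frobenius in $s(G)$ conjugates $u$ to $u^{q_x}$.

Suppose that $u\neq1$, and choose an open characteristic subgroup $\Delta'\subset\Delta$ not containing $u$. The open subgroup $s(G)\Delta'$ defines a geometrically connected \'etale cover $Y\to\cX_x$. The Tate module of the Jacobian of $Y$ is $(s(I)\Delta')^{\mathrm{ab}}$. The image of $u$ in it is non-zero, since $s(I)\Delta'/\Delta'$ is cyclic and generated by $u$. Thus $q_x$ is an eigenvalue of the Frobenius endomorphism of this Jacobian, contrary to Weil's theorem.
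\end{proof}

We may now view $s$ as a section of \eqref{eq:E}. By $(\mathrm R_\ell)$, the cocycle $\kappa\circ s$ is a coboundary. By \eqref{eq:conj}, a conjugate of $s$ takes its values in $E_0$. Then $E_0\to\pi_1(C)$ splits and $o_\ell=0$, contrary to $(\mathrm N_\ell)$.
\end{proof}

\section{Complete curves in the moduli space}\label{sec:ff}

We return to the notation of Theorem \ref{th:ff}, put $n=3g-3=\dim M$, and apply \S\ref{sec:crit} to the universal curve. The facts that we need about $M$ come from topology.

\begin{proposition}\label{prop:top}
\leavevmode
\begin{enumerate}
\item For every $\ell\neq p$, the image of $\pi_1(M_\kbar)$ in $\Sp(T_\ell)$ is open, and
\[
H^1(M_\kbar,T_\ell\otimes\Q)=H^1(M_\kbar,W_\ell\otimes\Q)=0.
\]
\item For every large enough $\ell$, the image of $\pi_1(M_\kbar)$ is all of $\Sp(T_\ell)$, and $o_\ell$ is non-zero in $H^2(M_\kbar,W_\ell/\ell)$.
\end{enumerate}
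\end{proposition}

\begin{proof}
Let $R\subset\C$ be the strict henselisation of $\Z$ at $p$. Over $R$, the stack $\cM_g$ has a finite \'etale Galois cover which is the complement of a relative normal crossing divisor in a smooth proper scheme \cite{PdJ}. Lisse sheaves on this cover are tamely ramified along the divisor, by Abhyankar's lemma. Hence the higher direct images on $R$ of any lisse $\ell$-primary sheaf on $\mathbf M_R$ are constant and commute with base change: push the sheaf forward to $\cM_g$, and use \cite{Ill} and the Hochschild--Serre spectral sequence. In particular, finite \'etale covers of $\mathbf M_R$ have the same connected components over $\kbar$ and over $\C$. The class $o_\ell$ is defined over $R$. It is therefore enough to prove the proposition for the component $M_\C$ that corresponds to $M_\kbar$.

Let $S$ be a closed surface of genus $g$ and let $H=H_1(S,\Z)$. The topological fundamental group $\Gamma$ of $M_\C$ has finite index in the mapping class group of $S$. Its image in $\Sp(H)$ has finite index, which gives the assertions about the image of $\pi_1(M_\kbar)$.

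Dehn twists along separating curves act trivially on level structures and on roots of the canonical class \cite{Sipe}, so $\Gamma$ contains the Johnson kernel. By theorems of Johnson \cite{Joh85} and Putman \cite{Put}, a finite index subgroup of the Torelli group which contains the Johnson kernel has rational abelianisation $(\bigwedge^3H_\Q)/H_\Q$. This irreducible representation of $\Sp(H)$ is isomorphic neither to $H_\Q$ nor to $(\bigwedge^2H_\Q)/\Q$. Moreover, a finite index subgroup of $\Sp(H)$ has no first cohomology with coefficients in a rational representation \cite{Rag}. The inflation--restriction sequence now gives the vanishing in (1), as in \cite[\S5]{Hain95}.

It remains to treat $o_\ell$. We restrict it to two commuting bounding pair maps, in the spirit of \cite{CS}. Fix a base point in $S$. The sequence \eqref{eq:E} is a completion of the Birman exact sequence, and $\kappa$ comes from an $H$-valued cocycle on the pointed mapping class group. On the pointed Torelli group this cocycle is an $\Sp(H)$-equivariant homomorphism. The rational abelianisation of that group is $\bigwedge^3H_\Q$, through the Johnson homomorphism \cite{Joh80,Joh85}, so $\kappa$ is a multiple of the contraction $\bigwedge^3H\to H$. The Johnson image of the inner automorphism defined by a loop $a$ contracts to $\pm(g-1)[a]$, while $\kappa(a)=(2g-2)[a]$. The multiple is thus $\pm2$.

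As $g\geq4$, there are disjoint subsurfaces $S_1,S_2\subset S$, each of genus $1$ with two boundary circles, whose complement is connected and contains the base point. Let $f_i$ be the bounding pair map defined by $\partial S_i$. Let $a_i$ be a based loop in the complement, freely homotopic to a component of $\partial S_i$. The classes $[a_1],[a_2]$ are part of a basis of $H$. The maps $f_1$ and $f_2$ commute with each other and fix $a_1$ and $a_2$. The Johnson image of $f_i$ contracts to $\pm[a_i]$ \cite{Joh80}, so we may orient $a_i$ so that $\kappa(f_i)=2[a_i]$.

Choose $\nu\geq1$ such that $f_1^\nu$ and $f_2^\nu$ lie over $\Gamma$. Let $\ell\nmid\nu(2g-2)$ and put $c=-\nu/(g-1)\in\Z_\ell^\times$. The elements $e_i=a_i^{c}f_i^\nu$ belong to $E_0$, and their images in $\Gamma$ commute and act trivially on $W_\ell$. Their commutator is $[a_1^c,a_2^c]$, whose image in $W_\ell/\ell$ is $c^2[a_1]\wedge[a_2]\neq0$. The pullback of $o_\ell$ along the resulting homomorphism $\Z^2\to\Gamma$ is therefore the class of a non-abelian central extension of $\Z^2$. Hence $o_\ell\neq0$.
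\end{proof}

Let $A$ be the affine space of $(n-1)$-tuples of forms of degree $d$ on $\PP^N_k$. For $t\in A$, let $C_t\subset M^*$ be the zero scheme of $t$. Let $U\subset A$ be the open set where $C_t$ is a smooth curve contained in $M$. It is non-empty, by Bertini's theorem and because $\dim(M^*\setminus M)\leq n-2$. The incidence variety
\[
I=\{(x,t)\in M\times A:\ t(x)=0\}
\]
is a vector bundle over $M$, and its restriction $\pi\colon I_U\to U$ is a smooth proper family of curves.

A connected finite \'etale cover of $M_\kbar$ remains connected over a general $C_t$ \cite[Th.~6.3]{Jou}, hence over every geometric fibre of $\pi$. Therefore
\begin{equation}\label{eq:surj}
\pi_1(C_{t,\kbar})\longrightarrow\pi_1(M_\kbar)\quad\text{is surjective for all }t\in U(\kbar).
\end{equation}
In particular the curves $C_t$ are geometrically connected. Their genus $\gamma$ is at least $2$, since their fundamental groups are not abelian. For $q\geq4g^2$, every curve of genus $g$ over a finite extension of $\F_q$ has a rational point. By Hensel's lemma, properties (1) and (2) of Theorem \ref{th:ff} then hold for all $t\in U(\F_q)$. The rest of this section proves (3).

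Consider the lisse sheaves on $U$
\[
P_\ell=R^1\pi_*T_\ell,\qquad Q_\ell=R^1\pi_*W_\ell.
\]
By \eqref{eq:surj}, the other direct images of $T_\ell$ and $W_\ell$ vanish after tensoring with $\Q$. The ranks of $P_\ell$ and $Q_\ell$ are thus $2\gamma-2$ times those of $T_\ell$ and $W_\ell$, so they are even and at least $16$. Poincar\'e duality gives a symmetric pairing on $P_\ell\otimes\Q$ with values in $\Q_\ell$, and an alternating pairing on $Q_\ell\otimes\Q$ with values in $\Q_\ell(1)$.

\begin{proposition}\label{prop:mono}
For $\ell\neq p$, the Zariski closure of the image of $\pi_1(U_\kbar)$ contains $\SO(P_\ell\otimes\Q)$ in the case of $P_\ell$, and equals $\Sp(Q_\ell\otimes\Q)$ in the case of $Q_\ell$.
\end{proposition}

\begin{proof}
We follow the method of moments of Larsen and Katz \cite{Katz}. Let $F$ be $T_\ell\otimes\Q$ or $W_\ell\otimes\Q$, of weight $w=-1$ or $-2$. It is geometrically absolutely irreducible, self-dual up to a Tate twist, and has rational Frobenius traces. The sheaf $R^1\pi_*F$ is pure of weight $w+1$, so its geometric monodromy group $G$ has reductive identity component \cite{Del}.

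The orthogonal and symplectic groups in dimension at least $16$ have a space of invariants of dimension $105$ in the eighth tensor power of the standard representation. By Guralnick and Tiep \cite[Th.~1.4]{GT}, a closed subgroup with reductive identity component and no further invariants there contains the derived group. So it suffices to bound by $105$ the dimension $\mu$ of the invariants of $G$ in $(R^1\pi_*F)^{\otimes8}$.

For $x\in M(\F_q)$ and $t\in A(\F_q)$, define real numbers
\[
a(x)=q^{-(w+1)/2}\tr(\Frob_x\mid F),\qquad
\sigma(t)=\sum_{x\in M(\F_q),\ t(x)=0}a(x).
\]
For $t\in U(\F_q)$, the number $-\sigma(t)$ is the normalised trace of Frobenius on $R^1\pi_*F$. By the trace formula and \cite{Del}, the mean of $\sigma^8$ over $U(\F_q)$ is, up to $o(1)$, the sum of the $[\F_q:k]$-th powers of $\mu$ fixed complex numbers of modulus $1$. Its upper limit is therefore $\mu$. Since $\sigma^8\geq0$, it is enough to show that the mean of $\sigma^8$ over all of $A(\F_q)$ tends to $105$.

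Any eight distinct points impose independent conditions on forms of degree $d\geq7$. For uniformly distributed $t\in A(\F_q)$, the events $t(x)=0$ thus have probability $\theta=q^{1-n}$, and any eight of them are independent. The first eight cumulants $c_j$ of $\sigma$ are consequently those of a sum of independent variables:
\[
c_1=\theta\sum_xa(x),\qquad c_2=\theta(1-\theta)\sum_xa(x)^2,\qquad c_j=O\Bigl(\theta\sum_x|a(x)|^j\Bigr).
\]
By Proposition \ref{prop:top} and duality, $H^i_c(M_\kbar,F)=0$ for $i\geq2n-1$. Hence $\sum a(x)=O(q^{n-3/2})$, and $c_1\to0$. The space $H^{2n}_c(M_\kbar,F\otimes F)$ is a line on which Frobenius acts by $q^{n+w}$. Hence $\sum a(x)^2\sim q^{n-1}$, and $c_2\to1$. Finally $a(x)=O(q^{-1/2})$, so $c_j=O(q^{1-j/2})\to0$ for $j\geq3$. The eighth moment of $\sigma$ thus tends to that of a standard Gaussian variable, which is $105$.
\end{proof}

We can now deal with the first condition of Theorem \ref{th:crit}.

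\begin{proposition}\label{prop:R}
For every large enough $\ell$, the proportion of $t\in U(\F_q)$ for which $C_t$ satisfies $(\mathrm R_\ell)$ tends to $1$ as $q\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:surj} and Proposition \ref{prop:top}, the sheaf $T_\ell/\ell$ has no non-zero section on $C_{t,\kbar}$. The stalk $P_{\ell,t}$ is thus torsion-free, and $H^1(C_t,T_\ell)$ is its group of Frobenius invariants. So $(\mathrm R_\ell)$ holds unless $1$ is an eigenvalue of $\Frob_t$ on $P_\ell$.

We claim that $\Frob_t$ has determinant $1$. Let $F$ be a lisse $\Q_\ell$-sheaf on the proper curve $C_t$. By the product formula \cite[Th.~3.2.1.1]{Lau}, the determinant of Frobenius on $R\Gamma(C_{t,\kbar},F)$ depends only on the rank and the determinant of $F$, since this is true of the local constants of an unramified representation. We may therefore replace $T_\ell\otimes\Q$ by $(\Q_\ell\oplus\Q_\ell(1))^g$. The sheaves $\Q_\ell$ and $\Q_\ell(1)$ contribute $q^{1-\gamma}$ and $q^{\gamma-1}$, which proves the claim.

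By Proposition \ref{prop:mono}, the arithmetic and geometric monodromy groups of $P_\ell$ are then both equal to the special orthogonal group. By Deligne's theorem \cite[Th.~9.2.6]{KS}, the classes of the $\Frob_t$ equidistribute in its compact form as $q\to\infty$. The dimension is even, so the elements with eigenvalue $1$ form a closed set of Haar measure zero.
\end{proof}

We turn to the second condition. For large $\ell$, the sheaf $W_\ell/\ell$ is self-dual up to a twist and has no non-zero section on the geometric fibres of $\pi$. Thus $R^i\pi_*(W_\ell/\ell)=0$ for $i\neq1$. It follows that $Q_\ell$ is torsion-free, that its pairing is perfect, and that $Q_\ell/\ell=R^1\pi_*(W_\ell/\ell)$. The Leray spectral sequence gives an isomorphism
\begin{equation}\label{eq:leray}
H^2(I_U,W_\ell/\ell)=H^1(U,Q_\ell/\ell),
\end{equation}
compatible with every base change of $U$. The class $o_\ell$ therefore defines a torsor $Y_\ell\to U$ under $Q_\ell/\ell$. For $t\in U(\F_q)$, \emph{the curve $C_t$ satisfies $(\mathrm N_\ell)$ exactly when the fibre of $Y_\ell$ over $t$ has no $\F_q$-point.}

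\begin{lemma}\label{lem:nontriv}
For every large enough $\ell$, the torsor $Y_\ell$ is non-trivial over $U_\kbar$.
\end{lemma}

\begin{proof}
We work over $\kbar$. As $I$ is a vector bundle over $M$, Proposition \ref{prop:top} shows that $o_\ell$ is non-zero on $I$. By \eqref{eq:leray}, it suffices to prove that $H^2(I,W_\ell/\ell)\to H^2(I_U,W_\ell/\ell)$ is injective. By purity, its kernel is a quotient of $\bigoplus_Z H^0(Z^\circ,(W_\ell/\ell)(-1))$. Here $Z$ runs over the components of $I\setminus I_U$ of codimension $1$, and $Z^\circ\subset Z$ is a smooth dense open set independent of $\ell$.

Each $Z$ dominates $M$. Otherwise $Z$ would be the inverse image of a divisor $Z'\subset M$, and $C_t$ would miss $Z'$ for $t\in U$. This is impossible, since $n-1$ hypersurfaces have a common point on the closure of $Z'$ in $M^*$, and $C_t\subset M$.

The image of $\pi_1(Z^\circ)$ in $\pi_1(M)$ therefore has finite index. The group $\Sp_{2g}(\F_\ell)$ is generated by elements of order $\ell$, so it has no proper subgroup of index less than $\ell$. For large $\ell$, the group $\pi_1(Z^\circ)$ thus maps onto $\Sp_{2g}(\F_\ell)$ and has no invariants in $W_\ell/\ell$.
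\end{proof}

\begin{proposition}\label{prop:N}
There is a set $\Lambda$ of primes, of Dirichlet density one, with the following property. For every finite subset $\Lambda_0\subset\Lambda$,
\[
\limsup_{q\to\infty}\frac{\#\{t\in U(\F_q):\ C_t\text{ satisfies }(\mathrm N_\ell)\text{ for no }\ell\in\Lambda_0\}}{\#U(\F_q)}
\ \leq\ \prod_{\ell\in\Lambda_0}\Bigl(1-\frac1{3\ell}\Bigr).
\]
\end{proposition}

\begin{proof}
By the trace formula on $C_t$, the characteristic polynomial of $\Frob_t$ on $Q_\ell\otimes\Q$ has rational coefficients independent of $\ell$. These sheaves thus form a compatible system, irreducible by Proposition \ref{prop:mono}. For such a system, Larsen's theorem \cite[Th.~3.17]{Lar} gives a set of primes of density one at which the projective image of $\pi_1(U)$ pulls back to a hyperspecial maximal compact subgroup of $\Sp(Q_\ell\otimes\Q)$. For large $\ell$ this subgroup is perfect. It is then contained in the commutator subgroup of the image of $\pi_1(U)$, hence in the image of $\pi_1(U_\kbar)$, and by maximality it equals $\Sp(Q_\ell)$. Let $\Lambda$ be this set of primes, with finitely many removed so that all the statements above apply.

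For $\ell\in\Lambda$, the geometric monodromy group $G_\ell$ of $Y_\ell$ is a subgroup of $(Q_\ell/\ell)\rtimes\Sp(Q_\ell/\ell)$ mapping onto $\Sp(Q_\ell/\ell)$. By irreducibility, it contains either all translations or only the trivial one. In the second case the class of $Y_\ell$ over $U_\kbar$ would come from $H^1(\Sp(Q_\ell/\ell),Q_\ell/\ell)$. That group is zero because $-1$ is central, which contradicts Lemma \ref{lem:nontriv}. Hence
\[
G_\ell=(Q_\ell/\ell)\rtimes\Sp(Q_\ell/\ell).
\]
The only simple quotient of $G_\ell$ is $\mathrm{PSp}(Q_\ell/\ell)$, and these quotients are pairwise non-isomorphic. By Goursat's lemma, $\pi_1(U_\kbar)$ maps onto $\prod_{\ell\in\Lambda_0}G_\ell$. By Chebotarev's theorem, the elements $\Frob_t$ for $t\in U(\F_q)$ are equidistributed, up to $O(q^{-1/2})$, in a product of cosets of the $G_\ell$.

Each coset consists of the maps $x\mapsto hx+v$, where $v$ is arbitrary and $h$ runs through the symplectic similitudes with a given multiplier. It remains to show that a proportion at least $1/(3\ell)$ of these maps have no fixed point. Let $\phi(h)$ be the number of non-zero vectors fixed by $h$. The symplectic group is transitive on non-zero vectors, so $\phi$ has mean $1$. It has $2\ell-1$ orbits on pairs of non-zero vectors, so $\phi^2$ has mean at most $2\ell-1$. By the Cauchy--Schwarz inequality, $h-1$ is singular for a proportion at least $1/(2\ell)$ of the $h$. For such an $h$, the vector $v$ lies outside the image of $h-1$ with probability at least $1-1/\ell\geq2/3$, and then there is no fixed point.
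\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:ff}]
Fix a finite subset $\Lambda_0\subset\Lambda$. By Proposition \ref{prop:R}, the conditions $(\mathrm R_\ell)$ for $\ell\in\Lambda_0$ hold for all but a proportion $o(1)$ of the $t\in U(\F_q)$. By Theorem \ref{th:crit} and Proposition \ref{prop:N}, the proportion of $t$ for which \eqref{eq:fund} splits has upper limit at most $\prod_{\ell\in\Lambda_0}(1-1/(3\ell))$. This product tends to $0$ as $\Lambda_0$ exhausts $\Lambda$, because $\sum_{\ell\in\Lambda}1/\ell$ diverges.
\end{proof}

\section{Curves over number fields}\label{sec:nf}

To prove Theorem \ref{th:nf} we start from a curve with a local obstruction and enlarge the ground field, an idea that Clark \cite{Cla} applied to rational points of Shimura curves. The enlargement is chosen so that the local obstruction becomes a global one. We use the $p$-adic section conjecture \cite[Th.~1.1]{OAI}: over a finite extension of $\Q_p$, every section of \eqref{eq:fund} for a curve of genus at least $2$ comes from a rational point.

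The field $\Q_7$ contains $\mu_3$. Put $F_1=\Q_7(\sqrt7)$ and $F_2=\Q_7(\sqrt[4]{-7})$. For a curve $X$ over $\Q_7$ and a class $\tau\in H^1(X,\mu_3)$, consider the following condition.
\begin{itemize}
\item[] (L)\quad The curve $X$ has good reduction and a rational point over each of $F_1$ and $F_2$. The value $\tau(x)\in F_i^\times/F_i^{\times3}$ is trivial for all $x\in X(F_1)$, and is the class of a unit which is not a cube for all $x\in X(F_2)$.
\end{itemize}

\begin{proposition}\label{prop:base}
Let $K\subset\Q_7$ be a number field containing $\mu_3$. Let $X$ be a curve of genus $g\geq2$ over $K$ with potentially good reduction everywhere, and let $\tau\in H^1(X,\mu_3)$ satisfy \textup{(L)} over $\Q_7$. There is an extension $L/K$, of degree depending only on $g$, over which $X$ has good reduction everywhere and a point over every completion, while \eqref{eq:fund} does not split.
\end{proposition}

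\begin{proof}
Let $v$ be the place of $K$ defined by the inclusion in $\Q_7$. Choose a finite set $\Sigma$ of finite places containing those above $3$ and $7$. Take it so large that, outside $\Sigma$, the curve has local points and a smooth proper model to which $\tau$ extends.

For $u\in\Sigma\setminus\{v\}$, let $K'_u$ be obtained from $K_u$ by adjoining a cube root of $7$, a point of $X$ of degree at most $2g-2$, and the $15$-torsion of the Jacobian. Over $K'_u$ the curve has stable, hence good, reduction. The degrees $[K_u':K_u]$ all divide a multiple $e$ of $6$ that depends only on $g$. By weak approximation and Krasner's lemma, there is a field $L$ of degree $e$ over $K$ such that $L\otimes_KK_u$ is a power of $K'_u$ for each such $u$, and
\[
L\otimes_KK_v\simeq F_1\times F_2\times\Q_7(\sqrt[6]7)^{(e-6)/6}.
\]
The field $L$ has no real place, and $\Q_7(\sqrt[6]7)$ contains $F_1$. So $X_L$ has good reduction and local points everywhere.

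Suppose that $s$ is a section of \eqref{eq:fund} for $X_L$, and put $c=s^*\tau\in L^\times/L^{\times3}$. By \cite{OAI}, at each finite place $w$ there is a point $x_w\in X(L_w)$ with $c=\tau(x_w)$. We compute the cubic Hilbert symbols $(c,7)_w$.

If $w$ is not above $\Sigma$, then $c$ is represented by a unit and the symbol is trivial. At the places above $\Sigma$, other than the two that give $F_1$ and $F_2$, the symbol is trivial because $7$ is a cube. At $F_1$ it is trivial because $c$ is a cube. At $F_2$ it is not trivial, since $c$ is a non-cube unit and $7$ has valuation $4$. This contradicts the product formula for the Hilbert symbol.
\end{proof}

\begin{lemma}\label{lem:model}
For every $g\geq4$ there are a curve $X_0$ of genus $g$ over $\Q$ with a divisor of degree $1$ and a class $\tau_0\in H^1(X_0,\mu_3)$ which satisfy \textup{(L)} over $\Q_7$.
\end{lemma}

\begin{proof}
The elliptic curve $\mathcal E\colon y^2=x^3+4$ has good reduction at $7$, and $\mathcal E(\F_7)=\{O,(0,\pm2)\}$. The divisor of $y+2$ is $3(0,-2)-3O$, so this function defines a $\mu_3$-torsor over $\mathcal E$ which extends to the smooth model over $\Z_7$. Its values in $\F_7^\times/\F_7^{\times3}$ at $O$, $(0,2)$ and $(0,-2)$ are $1$, $4$ and $-1/4$. The last two are not cubes.

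Choose a monic polynomial $h\in\Z[x]$ of degree $g-4$ which, modulo $7$, is separable, is prime to the irreducible cubics $x^3+3$ and $x^3+4$, and has a non-zero square as constant term. One may take $h=1$ if $g=4$ and $h=x^3+1$ if $g=7$. In the other cases, take a lift of the minimal polynomial either of a generator of $\F_{7^{g-4}}^\times$ or of its square. Put $f=(x^3+3)h$.

Let $X_0\to\mathcal E$ be the double cover $z^2=7f(x)$, and let $\tau_0$ be the pullback of the torsor. The cover has $2g-2$ branch points, so $X_0$ has genus $g$. It has a divisor of degree $2$ above $O$, and the point $(\sqrt[3]{-3},1,0)$ of degree $3$.

Over $F_1$ and $F_2$ the curve has good reduction, with special fibres $z^2=f(x)$ and $z^2=-f(x)$ over $\mathcal E_{\F_7}$. The polynomial $f$ is monic, and neither $-1$ nor $f(0)$ is a square modulo $7$. So the first fibre has $\F_7$-points, all above $O$, and the second has $\F_7$-points, all above $(0,\pm2)$. This gives (L).
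\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nf}]
Fix an embedding of $k_0=\Q(\mu_3)$ in $\Q_7$. Choose a connected affine $k_0$-variety $B$, \'etale over $\cM_g\otimes k_0$, with a point $b_0\in B(k_0)$ whose fibre in the corresponding family $\cX\to B$ is $X_0$. After passing to an \'etale neighbourhood of $b_0$, the class $\tau_0$ and the divisor of degree $1$ extend to $\cX$, by proper base change and Hensel's lemma.

Condition (L) holds on an open neighbourhood $\mathcal U\subset B(\Q_7)$ of $b_0$. Indeed, good reduction is an open condition, the maps $\cX(F_i)\to B(F_i)$ are open and proper, and the value of the torsor is locally constant on $\cX(F_i)$. Let $\Omega\subset M_g(\Q_7)$ be the set of images of the points of $\mathcal U$ whose fibres have no non-trivial geometric automorphism. It is a non-empty open set of smooth points, and it is contained in $M_g(\Z_7)$.

Call a point of $\Omega$ \emph{admissible} if it is algebraic over $\Q$ and integral at all finite places, so that the corresponding curve has potentially good reduction everywhere. As $B\to M_g\otimes\Q$ is quasi-finite, an admissible point lifts to a point of $\mathcal U$ whose residue field is an extension of bounded degree of its own. Proposition \ref{prop:base} applies to the fibre there. It is thus enough to find, outside any given proper closed subset $Z\subset M_g\otimes\Q$, an admissible point whose degree is bounded independently of $Z$.

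One admissible point $m_0$ exists by a theorem of Moret-Bailly \cite[Th.~1.3]{MB}. Indeed, $M_g$ is irreducible, separated, of finite type and surjective over $\Z$, with geometrically irreducible generic fibre. That theorem provides an integral point, over a number field totally split at $7$, all of whose $7$-adic conjugates lie in $\Omega$. Let $K_0\subset\Q_7$ be the field of definition of $m_0$.

Embed the Satake compactification of $M_g\otimes K_0$ in a projective space, with degree $\delta$. A general linear subspace of codimension $3g-4$ through $m_0$, defined over $K_0$, avoids the boundary and is transverse at $m_0$. The component of the intersection through $m_0$ is a complete, geometrically integral curve in $M_g$, of degree at most $\delta$. Its tangent direction at $m_0$ is general, so it is not contained in $Z$. Its normalisation $C$ has genus at most $\delta^2$. By Riemann--Roch, there is a non-constant function $\varphi\in K_0(C)$ of degree at most $\delta^2+1$ whose only pole is $m_0$.

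As $C$ is complete, all its algebraic points are integral on $M_g$ outside one finite set $\Sigma$ of finite places of $K_0$. We may assume that $\Sigma$ contains the place $v_0$ defined by $K_0\subset\Q_7$. At a place $u\in\Sigma$, all points of $\varphi^{-1}(t)$ tend to $m_0$ as $|t|_u\to\infty$, so they are integral at $u$ when $|t|_u$ is large.

Choose $m_1\in C(\Q_7)\setminus\{m_0\}$ so close to $m_0$ that it lies in $\Omega$, that $\varphi$ is \'etale at $m_1$, and that $|\varphi(m_1)|$ is large in the sense just described. By weak approximation, infinitely many $t\in K_0$ are close to $\varphi(m_1)$ at $v_0$ and large at the other places of $\Sigma$. For each of them, $\varphi^{-1}(t)$ contains an admissible point, of degree at most $[K_0:\Q](\delta^2+1)$. All but finitely many of these points lie outside $Z$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:ff} gives slightly more than was stated. For almost all $C$, there is a prime $\ell$ for which the geometrically pro-$\ell$ quotient of \eqref{eq:fund} does not split, and $\ell$ may be required to exceed any bound fixed in advance. The completeness of $C$ enters through the sign computation in Proposition \ref{prop:R}. The argument does not cover curves which meet a divisorial boundary, nor does it cover a fixed field $\F_q$.
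\end{remark}

\end{document}
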